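\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\st}{st}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

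\title[Generation and local compactness]{Automorphism groups of special CAT(0) cube complexes: generation and local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a compact special square complex whose universal covering $X$ is Gromov hyperbolic and geodesically complete, and for which $\Aut(X)$ is not topologically finitely generated. Hence the extra hypothesis in the finite generation theorem of Hartnick and Incerti-Medici cannot be removed. The example can be chosen so that the subgroup $\Aut^+(X)$ generated by halfspace fixators is simple but not locally compact. For essential $X$, we show that topological finite generation depends only on the quotient by the closure of $\Aut^+(X)$. For the standard cube complex of any right-angled Artin or Coxeter group, we show that $\Aut^+(X)$ is open, compute the quotient, and prove simplicity in the irreducible non-discrete case.
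\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Tits \cite{Tit70}, the edge fixators of a regular tree of valence at least three generate a simple group, which is open and of index two in the full automorphism group. If $X$ is a locally finite $\CAT$ cube complex, then $\Aut(X)$ is totally disconnected and locally compact (tdlc) in the compact-open topology. The analogue of Tits' group is the normal subgroup $\Aut^+(X)$ generated by the pointwise fixators of halfspaces. Simplicity theorems for it are due to Haglund and Paulin \cite{HP98} in negative curvature and to Lazarovich \cite{Laz18} in rank one.

Call $X$ \emph{specially cocompact} if it is the universal covering of a compact non-positively curved cube complex which is special in the sense of \cite{HW08}. Hartnick and Incerti-Medici \cite{HIM23} studied two questions about such complexes. Is $\Aut(X)$ topologically finitely generated, that is, does it have a finitely generated dense subgroup? And is $\Aut^+(X)$ a simple, locally compact group? They answered both positively under additional hypotheses.

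We show that both answers are negative in general, even for hyperbolic square complexes without free faces. For right-angled Artin and Coxeter groups, on the other hand, we determine $\Aut^+(X)$ for every defining graph.

\subsection{Topological generators}

By \cite[Theorem B]{HIM23}, the automorphism group of a specially cocompact complex is topologically finitely generated provided that every label-morphism compatible with a vertex appears at that vertex. Roughly, this asks that every local symmetry which meets the obvious necessary conditions extends to an automorphism supported behind the vertex. It is suggested there that this hypothesis can be made more concrete or removed. It cannot be removed.

\begin{thmintro}\label{thm:A}
There is a specially cocompact, Gromov hyperbolic, geodesically complete $\CAT$ square complex $X$ such that $\Aut(X)$ admits a continuous homomorphism onto $(\Z/2)^{\N}$. In particular, $\Aut(X)$ is not topologically finitely generated.
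\end{thmintro}

This complex is \emph{irreducible} (not a non-trivial product) and \emph{essential} (no halfspace stays at bounded distance from its hyperplane), and $\Aut(X)$ acts faithfully on $\partial X$; see Lemma \ref{lem:hyperbolic}. So the failure is not caused by finite decorations attached to a smaller complex.

Theorem \ref{thm:A} comes from a version of the Rips construction in which the full automorphism group is prescribed. For a module $M$ over a group algebra $\F P$, we write $\widehat M=\Hom(M,\F)$ for its compact dual group.

\begin{thmintro}\label{thm:B}
Let $P_0$ be a finitely presented group and $M_0$ a finitely presented $\F P_0$-module. The action of $P_0\times P_0$ on $M=M_0\oplus M_0$ extends to a finitely presented group $P\geq P_0\times P_0$ with the following property. There are a specially cocompact, Gromov hyperbolic, geodesically complete $\CAT$ square complex $X$ and an exact sequence of topological groups
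\[ 1\to\Lambda\to\Aut(X)\to P\ltimes\widehat M\to1, \]
where $\Lambda$ is discrete and acts freely on $X$. Moreover, $\Aut^+(X)$ is trivial.
\end{thmintro}

The next result describes what remains true without the hypothesis of \cite{HIM23}.

\begin{thmintro}\label{thm:C}
Let $X$ be an essential, locally finite $\CAT$ cube complex on which a discrete group acts properly and cocompactly by automorphisms. Then $\Aut(X)$ is topologically finitely generated if and only if $\Aut(X)/\overline{\Aut^+(X)}$ is. In particular, this holds if $\overline{\Aut^+(X)}$ is open.
\end{thmintro}

\begin{remark*}
Under the hypothesis of \cite[Theorem B]{HIM23}, the argument of \cite[Section 5.1]{HIM23} shows that $\overline{\Aut^+(X)}$ is open. Thus Theorem \ref{thm:C} contains that theorem for essential complexes. For a tree, $\Aut^+(X)$ contains the edge fixators and is open. Hence the dimension in Theorem \ref{thm:A} is the least possible for an essential complex.
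\end{remark*}

\subsection{The subgroup $\Aut^+(X)$}

Let $L$ be a finite simplicial graph. The right-angled Coxeter group $W_L$ is generated by involutions $s\in V(L)$, which commute when they are adjacent. Its Davis complex $X_L$ is the $\CAT$ cube complex whose $1$-skeleton is the Cayley graph of $W_L$. We write $\st(s)$ for the set consisting of $s$ and its neighbours.

\begin{definition*}
Let $N_L\trianglelefteq\Aut(L)$ be generated by the pointwise fixators of the sets $\st(s)$. Let $\overline L$ be the graph whose vertices are the $N_L$-orbits in $V(L)$, two distinct orbits being adjacent if they contain adjacent vertices.
\end{definition*}

It is known that $\Aut(X_L)$ is non-discrete if and only if $N_L\neq1$; see \cite{HP98,Whi12,BF23}.

\begin{thmintro}\label{thm:D}
Let $L$ be any finite simplicial graph.
\begin{enumerate}
\item An automorphism of $X_L$ which fixes a vertex and all its neighbours is a product of at most $|V(L)|$ halfspace fixators. In particular, $\Aut^+(X_L)$ is open, and hence tdlc.
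\item We have $\Aut(X_L)/\Aut^+(X_L)\cong W_{\overline L}\rtimes(\Aut(L)/N_L)$. Thus $\Aut^+(X_L)$ has finite index if $\overline L$ is complete, and is not cocompact otherwise.
\item If $L$ is not a join and $N_L\neq1$, then $\Aut^+(X_L)$ is simple, non-discrete, and contained in every non-trivial normal subgroup of $\Aut(X_L)$.
\end{enumerate}
\end{thmintro}

\begin{corintro}\label{cor:E}
Let $X$ be the universal covering of the Salvetti complex of the right-angled Artin group on a finite graph $\Theta$, and let $L$ be the $1$-skeleton of a vertex link of $X$. Then $\Aut^+(X)$ is open, with quotient $W_{\overline L}\rtimes(\Aut(L)/N_L)$. If $\Theta$ has at least two vertices and is not a join, then $\Aut^+(X)$ is a simple, non-discrete tdlc group.
\end{corintro}

In this setting, \cite[Theorems F, G, H]{HIM23} give simplicity if each edge of $\Theta$ has a vertex adjacent to neither endpoint, local compactness if the neighbours of some vertex form a clique, and a sufficient condition for the closure of $\Aut^+(X)$ to have finite index. The closest later work is by Caprace and De Medts \cite{CDM24}. They assume that $\Theta$ is not a join, that $N_\Theta=1$, and that the Artin group is non-cyclic with finite outer automorphism group. They then show that $\Aut(X)$ has an open simple normal subgroup with quotient $W_\Theta\rtimes\Aut(\Theta)$.

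\begin{example*}
For the Croke--Kleiner group, $\Theta$ is a path with four vertices. Here $N_L=(\Z/2)^4$ and $\overline L=\Theta$, so the non-compact quotient of \cite[Theorem I]{HIM23} is $W_\Theta\rtimes\Z/2$. For $\Z^2*\Z$, the graph $L$ is a $4$-cycle together with two isolated vertices, and $N_L=\Aut(L)$. The quotient is infinite dihedral, which confirms a prediction made at the end of \cite{HIM23}.
\end{example*}

Local compactness does not extend to all specially cocompact complexes.

\begin{thmintro}\label{thm:F}
The complex in Theorem \ref{thm:A} can be chosen so that $\Aut^+(X)$ is simple and not closed in $\Aut(X)$. In particular, $\Aut^+(X)$ is not locally compact.
\end{thmintro}

\subsection{About the proofs}

A functional on a finitely presented $\F P$-module is a configuration of bits on $P$ which satisfies finitely many local linear equations. We let each bit record whether an automorphism swaps a pair of edges, and we enforce the equations by $2$-cells. The relators are modelled on those of Rips \cite{Rip82} and on Wise's negatively curved version of them \cite{Wis98}. They define a group $\Gamma$ which maps onto $P$.

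The difficulty is that the bits now live on $\Gamma$, and finitely many relators must force them to descend to $P$. We achieve this when the generators of the module have large stabilizers, and we show that doubling a module always produces such generators. Theorem \ref{thm:A} then follows from a finitely presented module with infinitely many invariant vectors.

For Theorem \ref{thm:D} we describe automorphisms by their portraits, as in \cite{HIM23}. The key observation is that composing a portrait with the projection onto a halfspace gives another portrait.

Section \ref{sec:fixators} treats halfspace fixators in general and proves Theorem \ref{thm:C}. Section \ref{sec:modules} contains the algebra needed in Section \ref{sec:rips}, where we prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:davis} proves Theorem \ref{thm:D} and Corollary \ref{cor:E}, and Section \ref{sec:nonclosed} proves Theorem \ref{thm:F}.

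\section{Halfspace fixators}\label{sec:fixators}

In this section $X$ is a finite-dimensional, locally finite $\CAT$ cube complex, $G=\Aut(X)$ and $G^+=\Aut^+(X)$. We regard a halfspace $h$ as a set of vertices, with complement $h^c$ and bounding hyperplane $\hat h$. Automorphisms of $X$ are the same as automorphisms of its $1$-skeleton. We write $F(h)$ for the compact group of automorphisms which fix $h^c$ pointwise. These also fix the carrier of $\hat h$, since a vertex of $h^c$ has at most one neighbour in $h$.

\begin{remark}\label{rem:gluing}
An automorphism which fixes the carrier of $\hat h$ pointwise is the product of an element of $F(h)$ and an element of $F(h^c)$, and so lies in $G^+$. If $h_0,h_1,\dots$ are pairwise disjoint halfspaces and $f_i\in F(h_i)$, then there is an automorphism $\prod_i f_i$ which equals $f_i$ on $h_i$ and fixes all other vertices.
\end{remark}

\subsection{A criterion for simplicity}

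The criterion below is a variant of those in \cite{HP98} and \cite[Appendix A]{Laz18}, and it rests on the commutator argument of \cite{Tit70}. We include a proof in the form that we need.

\begin{definition}
An automorphism $g$ \emph{flips} a halfspace $h$ if $gh\subset h^c$. A subgroup $H\leq G$ is \emph{compressing} if for all halfspaces $h,h'$ there is $g\in H$ with $gh\subset h'$.
\end{definition}

\begin{lemma}\label{lem:compress}
If $X$ is irreducible and every halfspace is flipped by an element of $H\leq G$, then $H$ is compressing.
\end{lemma}

\begin{proof}
Call two halfspaces equivalent if $H$ can move each of them into the other. By assumption $h$ and $h^c$ are equivalent. If $h\subset h'$, then $h'$ can be moved into $h'^c\subset h^c$ and from there into $h$, so nested halfspaces are equivalent. Hence halfspaces with disjoint hyperplanes are equivalent. If there were more than one class, the hyperplanes would split into two non-empty sets, each member of one crossing each member of the other. Then $X$ would be a product \cite[Lemma 2.5]{CS11}.
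\end{proof}

\begin{proposition}\label{prop:simple}
Suppose that $X$ is irreducible and has three pairwise disjoint halfspaces, that every halfspace is flipped by some automorphism, and that every non-trivial automorphism flips some halfspace. Then $G^+$ lies in every non-trivial normal subgroup of $G$. If $G^+\neq1$, then it is simple and non-discrete.
\end{proposition}

\begin{proof}
Let $H$ be compressing with $G^+\leq H\leq G$, and let $1\neq N\trianglelefteq H$. We claim that $N$ is compressing and contains $G^+$.

Some $n_0\in N$ flips a halfspace $h_0$. If $g\in H$ moves $h$ into $h_0$, then $g^{-1}n_0g$ flips $h$. So $N$ is compressing by Lemma \ref{lem:compress}. Let $k_1,k_2,k_3$ be pairwise disjoint halfspaces and choose $n\in N$ with $nk_3^c\subset k_2$. Then $n^ik_1\subset k_2$ for $i\geq1$, so the halfspaces $n^ik_1$ with $i\geq0$ are pairwise disjoint subsets of $k_3^c$. For $f\in F(k_1)$ we obtain
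\[ u:=\prod_{i\geq0}n^ifn^{-i}\in F(k_3^c)\leq H,\qquad f=unu^{-1}n^{-1}\in N. \]
Every $F(h)$ is conjugate in $H$ to a subgroup of $F(k_1)$, so the claim follows.

By Lemma \ref{lem:compress} we may take $H=G$, which gives the first assertion. If $G^+\neq1$, the case $N=G^+$ shows that $G^+$ is compressing. We may then take $H=G^+$, which gives simplicity. In this case there is $1\neq f\in F(k_1)$, and $n^ifn^{-i}\to1$. So $G^+$ is non-discrete.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
Suppose that $X$ is geodesically complete and that a non-elementary hyperbolic group $\Gamma\leq G$ acts properly and cocompactly. Then $X$ is essential, $G$ acts faithfully on $\partial X$, and the hypotheses of Proposition \ref{prop:simple} hold. Moreover, every halfspace contains a $\Gamma$-translate of the carrier of any given hyperplane.
\end{lemma}

\begin{proof}
A non-trivial geodesically complete product contains a flat, so $X$ is irreducible. Given $h$, extend an edge dual to $\hat h$ to a geodesic line. It meets $\hat h$ orthogonally, so its distance from $\hat h$ tends to infinity in both directions. Hence $X$ is essential. Moreover, the endpoint on the side of $h$ has an open neighbourhood $O_h\subset X\cup\partial X$ whose vertices all lie in $h$ and outside the carrier of $\hat h$.

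Let $O\subset X\cup\partial X$ be open and meet $\partial X$. Pairs of fixed points of infinite order elements of $\Gamma$ are dense in $\partial X\times\partial X$ \cite[8.2.G]{Gro87}. Take such an element with repelling point in $O_{h^c}$ and attracting point in $O$. A high power of it moves $h$ and the carrier of $\hat h$ into $O$. Taking $O=O_{h'}$ shows that $\Gamma$ is compressing and proves the last assertion. Taking three disjoint sets $O$ gives three disjoint halfspaces.

Suppose that $1\neq g\in G$ fixes $\partial X$ pointwise. The convex function $d(x,gx)$ is bounded on every geodesic line, so by geodesic completeness it is a positive constant. Then $g$ is a hyperbolic isometry and fixes only two boundary points, a contradiction. Thus every $g\neq1$ satisfies $gO\cap O=\emptyset$ for some $O$ as above, and it flips any halfspace contained in $O$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

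The subgroup $E$ in the next proof is modelled on the subgroup $U_-$ of Willis' theory \cite{Wil94}.

\begin{lemma}\label{lem:baire}
If $\gamma\in G$ and $\gamma h\subsetneq h$, then $F(h)$ lies in the closure of a finitely generated subgroup of $G$.
\end{lemma}

\begin{proof}
Let $\alpha(g)=\gamma g\gamma^{-1}$. Two vertices are separated by finitely many hyperplanes, so $\bigcap_k\gamma^kh=\emptyset$. Hence the groups $\alpha^k(F(h))=F(\gamma^kh)$ decrease and eventually lie in any neighbourhood of $1$. Let $U$ be the stabilizer of a vertex of $h^c$, and put
\[ E=\Big\{g\in\bigcup_{k\geq0}\alpha^{-k}(F(h)) \;\Big|\; \alpha^i(g)\in U\text{ for all }i\geq0\Big\}. \]
This is a group with $F(h)\leq E\leq U$. Since $U$ is compact and open, $\alpha(E)=E\cap\alpha(U)$ has finite index in $E$. Let $H$ be generated by $\gamma$ and a set of left coset representatives. By induction, $E\subset H\alpha^k(E)$ for all $k\geq0$.

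Fix $c\in F(h)$ and an open subgroup $O\leq G$. The set
\[ \mathcal U(cO)=\{f\in F(h)\mid\langle H,f\rangle\cap cO\neq\emptyset\} \]
is open in $F(h)$. We claim that it is dense. Choose a finite set $E_0\subset E$ with $E\subset E_0O$, and let $f\in F(h)$. For each $k$ write $f=w_k\alpha^k(e_k)$ with $w_k\in H$ and $e_k\in E$. Choose $e'_k\in E_0$ with $e_ke'_k\in cO$, and put $f_k=f\alpha^k(e'_k)$. Then
\[ \alpha^{-k}(w_k^{-1}f_k)=e_ke'_k\in\langle H,f_k\rangle\cap cO. \]
As $E_0$ is finite, $f_k\in F(h)$ for large $k$ and $f_k\to f$. This proves the claim.

Let $O$ run through a countable neighbourhood basis of $1$ consisting of open subgroups. This gives countably many cosets $cO$. By Baire's theorem some $f$ lies in all the sets $\mathcal U(cO)$, and then $F(h)\subset\overline{\langle H,f\rangle}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\Gamma$ act properly and cocompactly. It is finitely generated and has finitely many orbits of halfspaces. Since the action is essential, each halfspace $h$ satisfies $\gamma h\subsetneq h$ for some $\gamma\in\Gamma$ \cite[Proposition 3.2]{CS11}. Apply Lemma \ref{lem:baire} to one halfspace in each orbit. The resulting subgroups and $\Gamma$ generate a finitely generated group whose closure contains $\overline{G^+}$. Adding lifts of topological generators of $G/\overline{G^+}$ gives a dense subgroup of $G$. The converse is clear. If $\overline{G^+}$ is open, then the quotient is discrete and compactly generated, hence finitely generated.
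\end{proof}

\section{Modules with large stabilizers}\label{sec:modules}

Let $P$ be a finitely presented group, $S$ a finite symmetric generating set, and $M$ a left $\F P$-module. We write $M^P$ for the subspace of invariant vectors. For $m\in M$ we put $S(m)=\{a\in S\mid am=m\}$.

\begin{definition}
Let $B\subset M$ be a finite set containing $0$. The pair $(S,B)$ is a \emph{marking} of $M$ if the following hold.
\begin{enumerate}
\item[(M1)] Via $[m]\mapsto m$, the module $M$ is presented by generators $[m]$, $m\in B$, and the relations
\begin{align*}
a[m]&=[am] &&(a\in S;\ m,am\in B),\\
[m]+[m']&=[m+m'] &&(m,m',m+m'\in B).
\end{align*}
\item[(M2)] For each $m\in B$, the set $B$ generates $M$ as a module over the subgroup $\langle S(m)\rangle$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:M1}
If $M$ is finitely presented, then for any $S$ some $B$ satisfies (M1). Indeed, take finitely many generators $m_i$ and defining relations $\sum_jw_jm_{i_j}=0$, where the $w_j$ are positive words in $S$. Let $B$ consist of $0$, the $m_i$, the vectors $wm_{i_j}$ for suffixes $w$ of $w_j$, and the partial sums of the relations. The relations in (M1) then express each $[m]$ in terms of the $[m_i]$, and they imply the defining relations.
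\end{remark}

Condition (M2) is restrictive, but it can be arranged by doubling.

\begin{proposition}\label{prop:double}
Let $P_0$ be a finitely presented group and $M_0$ a finitely presented $\F P_0$-module. The action of $P_0\times P_0$ on $M=M_0\oplus M_0$ extends to a finitely presented group $P\geq P_0\times P_0$ such that $M$ has a marking and $M^P\supset M_0^{P_0}\oplus M_0^{P_0}$.
\end{proposition}

\begin{proof}
Let $v_1,v_2,v_3$ be the non-zero vectors of $\F^2$. Write $M=M_0\otimes\F^2$ and $M_i=M_0\otimes v_i$, so that $M=M_i\oplus M_j$ for $i\neq j$. Let $P_{ij}=\{p_{ij}\mid p\in P_0\}$ be a copy of $P_0$ which acts naturally on $M_i$ and trivially on $M_j$. The actions of $P_{ij}$ and $P_{ji}$ commute, and $p_{ij}p_{ji}$ acts as $p\otimes1$.

Let $P$ be the amalgam of the three groups $P_{ij}\times P_{ji}$ along their diagonals. We denote the common diagonal by $\Delta=\{p_\Delta\mid p\in P_0\}$. The group $P$ is finitely presented, acts on $M$, and fixes $M_0^{P_0}\otimes\F^2$. Choose $(S_0,B_0)$ satisfying (M1) for $M_0$, and put
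\[ S=\{a_{ij},a_\Delta\mid a\in S_0,\ i\neq j\},\qquad B=\{m\otimes v\mid m\in B_0,\ v\in\F^2\}. \]
If $\{i,j,l\}=\{1,2,3\}$, then $\langle S(m\otimes v_j)\rangle$ contains $P_{ij}$ and $P_{lj}$. Over these groups $B$ generates $M_i+M_l=M$. This proves (M2).

Let $\widetilde M$ be the $\F P$-module presented as in (M1), and let $\widetilde M_i$ be the $\Delta$-submodule generated by the $[m\otimes v_i]$, $m\in B_0$. By the choice of $B_0$ it is a quotient of $M_0$, so it maps isomorphically onto $M_i$. The relations $[m\otimes v_1]+[m\otimes v_2]=[m\otimes v_3]$ show that $\widetilde M_i+\widetilde M_j$ is the same subspace for all $i\neq j$.

The group $P_{ij}$ fixes $[m\otimes v_j]$, so $p_\Delta[m\otimes v_j]=p_{ji}[m\otimes v_j]$. Hence $\widetilde M_j$ is invariant under $P_{ji}$ and is fixed pointwise by $P_{ij}$. By symmetry, $\widetilde M_i+\widetilde M_j$ is invariant under $P_{ij}\times P_{ji}$. This subspace is therefore $P$-invariant and equals $\widetilde M$. It maps isomorphically onto $M_1\oplus M_2=M$, which proves (M1).
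\end{proof}

The next example is a module analogue of Abels' finitely presented group with infinitely generated centre \cite{Abe79}.

\begin{lemma}\label{lem:invariants}
Let $P_0$ be the direct product of two free groups of rank two. There is a finitely presented $\F P_0$-module $M_0$ such that $M_0^{P_0}$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Let $R=\F[y^{\pm1}]$. The free group on $\alpha,\beta$ acts $R$-linearly on the free $R$-module $U=Ru_0\oplus Ru_1$ by
\[ \alpha u_0=yu_0,\qquad\beta u_0=u_0+u_1,\qquad\alpha u_1=\beta u_1=u_1. \]
So $P_0=\langle\alpha_1,\beta_1\rangle\times\langle\alpha_2,\beta_2\rangle$ acts on $M_0=U\otimes_RU$, and it fixes $R(u_1\otimes u_1)$ pointwise. Put $b_i=\beta_i-1$. The vector $e=u_0\otimes u_0$ satisfies
\[ \alpha_1e=\alpha_2e,\qquad\alpha_ib_ie=\beta_ib_ie=b_ie\quad(i=1,2). \]
Consider the abstract module with one generator $e$ and these five relations. In it, put $e_n=\alpha_1^ne=\alpha_2^ne$ for $n\in\Z$. The vector $b_1e_n=\alpha_2^nb_1e$ is fixed by the first factor of $P_0$. Likewise $b_2e_n$ is fixed by the second factor, and so $b_1b_2e_n$ is fixed by both. Also $\beta_i^{\pm1}e_n=e_n+b_ie_n$. It follows that the span of the vectors
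\[ e_n,\quad b_1e_n,\quad b_2e_n,\quad b_1b_2e_n\qquad(n\in\Z) \]
is $P_0$-invariant, so it is the whole module. These vectors map to the $\F$-basis $\{y^nu_i\otimes u_j\}$ of $M_0$. Hence the five relations present $M_0$.
\end{proof}

\section{A Rips construction with prescribed automorphisms}\label{sec:rips}

Throughout this section, $P$ is a finitely presented group and $M$ is an $\F P$-module with a marking $(S,B)$. We treat $S$ as an alphabet and write $\bar a$ for the letter that represents the inverse of $a$. Fix a finite presentation $P=\langle S\mid\mathcal R\rangle$, where $\mathcal R$ consists of non-empty positive words and contains all the words $a\bar a$. The group $P\ltimes\widehat M$ is the space $P\times\widehat M$ with the product
\[ (p,k)(p',k')=(pp',\,k\circ p'+k'). \]

\subsection{The complex}

\begin{construction}[Tiles]
Let $x_1,\dots,x_5$ be distinct positive integers, indexed modulo $5$. Divide the rectangles $[0,x_l]\times[0,x_{l+1}]$ into unit squares. Glue them cyclically around their origins, identifying $\{0\}\times[0,x_{l+1}]$ in the $l$-th rectangle with $[0,x_{l+1}]\times\{0\}$ in the next. We call the resulting disc a \emph{tile}.

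Its centre has angle $5\pi/2$, and its other interior vertices have angle $2\pi$. Its boundary has five corners of angle $\pi/2$, which divide it into straight sides of lengths $x_{l-1}+x_{l+1}$. The five straight edge paths from the centre to the boundary have lengths $x_l$. So a tile determines the set $\{x_1,\dots,x_5\}$ and has no non-trivial automorphism.
\end{construction}

\begin{construction}[Relators]
For an integer $n\geq4$ to be chosen, introduce a set of new letters
\[ T=\{t(m,i,\eps)\mid m\in B,\ 1\leq i\leq n,\ \eps\in\F\}. \]
We call $m$ the \emph{colour}, $i$ the \emph{index} and $\eps$ the \emph{sign} of such a letter. The relators come in families. A family has two colours $m,m'$, and its members are parametrized by signs $\eps,\eps'$. Each member has a \emph{core} $z$. There is one family for each choice of the data listed below.
\begin{enumerate}
\item[(R1)] For $r\in\mathcal R$, with $m=0$: \quad $z=r$.
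\item[(R2)] For $a\in S$ and $m\in B$ with $am\in B$, and $1\leq i\leq n$:
\[ z=a^{-1}\,t(am,i,\eps)\,a. \]
\item[(R3)] For $m\in B$ and $2\leq i\leq n$: \quad $z=t(m,1,\eps)^{-1}\,t(m,i,\eps)$.
\item[(R4)] For $m,m'\in B$, $1\leq i\leq n$ and $j\in\{1,2\}\setminus\{i\}$:
\[ z=t(m',j,\eps')^{-1}\,t(m,i,\eps)\,t(m',j,\eps'). \]
\item[(R5)] For $m,m'\in B$ with $m+m'\in B$: \quad $z=t(m+m',1,\eps+\eps')$.
\end{enumerate}
In (R1)--(R3) we set $m'=m$ and $\eps'=\eps$, so these families have two members. In (R4) and (R5) the signs are independent, so these families have four members.

The number of families grows linearly with $n$, while $\{4,\dots,n\}^2$ grows quadratically. Fix $n$ so large that we can give each family five pairs $(i_l,j_l)\in\{4,\dots,n\}^2$, $l\in\Z/5$, with no pair used twice. Give each family a tile with all $x_l>|z|+4$, using non-isomorphic tiles for distinct families. For a member of the family, put $c=t(m,3,\eps)$. Its relator is $u_1u_2u_3u_4u_5$, where
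\begin{align*}
u_1&=t(m',j_1,\eps')\;c\,z\,c^{d_1}\;t(m,i_2,\eps),\\
u_l&=t(m',j_l,\eps')\;c^{d_l}\;t(m,i_{l+1},\eps)\qquad(2\leq l\leq5).
\end{align*}
The exponents $d_l\geq1$ are chosen so that $u_l$ has the length of the $l$-th side of the tile.

Let $Y$ be obtained from the rose with edges $S\sqcup T$ by attaching one copy of the appropriate tile for each relator, with its $l$-th side along $u_l$. Put $\Gamma=\pi_1(Y)$, and let $X$ be the universal covering of $Y$. It consists of the Cayley graph of $\Gamma$ with tiles attached. There is a surjection $\rho\colon\Gamma\to P$ with $\rho(a)=a$ for $a\in S$ and $\rho(t)=1$ for $t\in T$. Put $\Lambda=\ker\rho$.
\end{construction}

\begin{lemma}\label{lem:geometry}
The square complex $X$ is $\CAT$, geodesically complete, Gromov hyperbolic and specially cocompact. A subrose of $Y$ whose letters lie in $S$ or have index $1$ is locally convex. In particular, $\Lambda$ contains a free group of rank two.
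\end{lemma}

\begin{proof}
The link condition holds at interior vertices of tiles. The link at the vertex of the rose is a metric graph whose vertices are the initial and terminal ends of letters. It has one arc for each pair of cyclically consecutive letters in a relator. This arc has length $\pi/2$ for the five \emph{junctions} $t(m,i_l,\eps)\,t(m',j_l,\eps')$ of the relator, and length $\pi$ otherwise.

There are no loops, because the relators are cyclically reduced. The indices in a junction determine the family and $l$, and the signs determine the member. Every other consecutive pair involves a letter of $S$ or a letter of index at most $3$. Hence no other arc has the same endpoints as a junction arc, and a cycle of two arcs has length $2\pi$. A junction arc joins a terminal end to an initial end, so a cycle of three arcs contains an arc of length $\pi$. Thus all cycles have length at least $2\pi$, and $X$ is $\CAT$.

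Distinct ends have distance at least $\pi$ in the link unless they are joined by a junction arc. This gives the claim about subroses. Locally convex subcomplexes are $\pi_1$-injective, so $t(0,1,0)$ and $t(0,1,1)$ generate a free subgroup of $\Lambda$ of rank two.

Each letter of $S$ occurs at least three times in the relators (R2) with $m=0$. Each letter of $T$ occurs in (R3) and at least twice in (R4). Hence
\begin{equation}\label{eq:thick}
\parbox{0.8\textwidth}{each edge of the Cayley graph lies in at least three squares, and each other edge of $X$ lies in exactly two.}
\end{equation}
So $X$ has no free faces, and it is geodesically complete by \cite[II.5.10]{BH99}.

Suppose that a flat plane in $X$ meets an open tile. The intersection is closed in the open tile, and it is open by invariance of domain. So the plane contains the open tile, which is impossible because of the angle at its centre. Thus $X$ contains no flat plane, and it is hyperbolic by the Flat Plane Theorem \cite[III.H.1.5]{BH99}. Finally, Agol's theorem \cite[Theorem 1.1]{Ago13} states that a hyperbolic group acting properly and cocompactly on a $\CAT$ cube complex has a finite index subgroup acting specially. So $Y$ has a finite special covering.
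\end{proof}

\subsection{Presenting the module over $\Gamma$}

The next lemma is where (M2) is used.

\begin{lemma}\label{lem:descent}
Regard $M$ as an $\F\Gamma$-module via $\rho$. It is presented by the generators $[m]$, $m\in B$, the relations in (M1), and the relations $t[m]=[m]$ for $t\in T$ and $m\in B$.
\end{lemma}

\begin{proof}
Let $\widetilde M$ be the $\F\Gamma$-module with this presentation. Let $N(m,\eps)\leq\Gamma$ be generated by the letters of colour $m$ and sign $\eps$. The relators (R1) show that each word in $\mathcal R$ represents an element of $N(0,0)$. The relators (R2) give
\[ a^{-1}N(m,\eps)\,a\subset N(m,\eps)\qquad\text{for }a\in S(m). \]
We claim that
\begin{equation}\label{eq:fixes}
\parbox{0.8\textwidth}{$N(m,\eps)$ fixes $w[m']$ for every positive word $w$ in $S(m)$ and every $m'\in B$.}
\end{equation}
For the empty word this is a defining relation. If it holds for $w$, then for $a\in S(m)$ and $\nu\in N(m,\eps)$ we get $\nu aw[m']=a(a^{-1}\nu a)w[m']=aw[m']$.

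Let $M_S\subset\widetilde M$ be spanned by the vectors $w[m']$, where $w$ is a positive word in $S$ and $m'\in B$. As $S(0)=S$, claim \eqref{eq:fixes} shows that the words in $\mathcal R$ act trivially on $M_S$. These include the words $a\bar a$. So the letters of $S$ act bijectively on $M_S$ and define an action of $P$. By (M1) there is a $P$-equivariant surjection $M\to M_S$ with $m\mapsto[m]$ for $m\in B$.

Now fix $m\in B$. By (M2), and since $S(m)$ is symmetric, $M_S$ is already spanned by the vectors in \eqref{eq:fixes}. Hence $N(m,\eps)$ acts trivially on $M_S$. This holds for all $m$ and $\eps$, so every letter of $T$ acts trivially on $M_S$. Therefore $M_S$ is a $\Gamma$-submodule, so it equals $\widetilde M$, and $\Gamma$ acts on it through $\rho$. The surjection $M\to\widetilde M$ is then inverse to the natural map $\widetilde M\to M$.
\end{proof}

\subsection{The automorphism group}

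\begin{proposition}\label{prop:aut}
Every $g\in\Aut(X)$ preserves the oriented Cayley graph and the labels in $S$. There is a unique pair $\Phi(g)=(p_g,k_g)\in P\times\widehat M$ such that, for all $x\in\Gamma$, we have $\rho(gx)=p_g\rho(x)$ and $g$ sends the edge labelled $t(m,i,\eps)$ starting at $x$ to an edge labelled
\[ t\big(m,\,i,\,\eps+k_g(\rho(x)m)\big). \]
The map $\Phi\colon\Aut(X)\to P\ltimes\widehat M$ is a continuous, open, surjective homomorphism with kernel $\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: Automorphisms only change signs.} By \eqref{eq:thick}, $g$ preserves the Cayley graph and permutes the open tiles. Tiles of distinct families are not isomorphic, and tiles have no symmetries. So $g$ sends each tile to a tile of the same family, matching the two relators letter by letter. Every edge of the Cayley graph lies on a tile. Hence $g$ preserves orientations, labels in $S$, colours and indices. In particular $\rho(gx)=p_g\rho(x)$, where $p_g=\rho(g1)$.

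\smallskip
\emph{Step 2: The changes of sign form a functional on $M$.} The two edges of colour $m$ and index $i$ starting at $x$ go to the corresponding two edges at $gx$. So their signs change by the same amount $f_x(m,i)\in\F$.

Suppose that $g$ sends a tile with signs $(\eps,\eps')$ to one with signs $(\eps+\delta,\eps'+\delta')$. Then letters of the relator which are written with sign $\eps$, $\eps'$ or $\eps+\eps'$ change sign by $\delta$, $\delta'$ or $\delta+\delta'$, respectively. Each relator can be read from each vertex of the Cayley graph. So the cores (R3) show that $f_x(m,i)$ does not depend on $i$, and we denote it by $f_x(m)$. The cores (R4) give
\begin{equation}\label{eq:f1}
f_{xt}(m')=f_x(m')\qquad(t\in T,\ m'\in B).
\end{equation}
Take a tile of type (R2) in which the middle edge of the core starts at $x$. The letter $c$ preceding the core ends at $xa$. Comparing these two edges and using \eqref{eq:f1}, we get
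\begin{equation}\label{eq:f2}
f_{xa}(m)=f_x(am)\qquad(a\in S;\ m,am\in B).
\end{equation}
A relator of type (R5) only contains letters of $T$. By \eqref{eq:f1}, $f_x$ is the same at all vertices $x$ on the boundary of its tile. Hence
\begin{equation}\label{eq:f3}
f_x(m+m')=f_x(m)+f_x(m')\qquad(m,m',m+m'\in B).
\end{equation}

Consider the linear functional $x[m]\mapsto f_x(m)$ on the free $\F\Gamma$-module on $B$. By \eqref{eq:f1}--\eqref{eq:f3} it vanishes on all $\Gamma$-translates of the relations in Lemma \ref{lem:descent}. So there is a unique $k_g\in\widehat M$ with $f_x(m)=k_g(\rho(x)m)$.

Changes of sign add up under composition, which gives $k_{gg'}=k_g\circ p_{g'}+k_{g'}$. Thus $\Phi$ is a homomorphism. It is continuous because $p_g$ and each value of $k_g$ depend on the images of finitely many edges. An element of its kernel preserves all labels, so it lies in $\Gamma$. As $\Phi(\gamma)=(\rho(\gamma),0)$ for $\gamma\in\Gamma$, the kernel is $\Lambda$.

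\smallskip
\emph{Step 3: Every functional occurs.} Let $Y_P=\Lambda\backslash X$. The preimage of the rose in $Y_P$ has vertex set $P$, and the letters of $T$ label loops. Let $k\in\widehat M$ act on this graph as follows. It fixes the vertices and the edges with labels in $S$, and it sends the loop $t(m,i,\eps)$ at $p$ to the loop $t(m,i,\eps+k(pm))$ at $p$.

The relator with signs $(\eps,\eps')$, read from $p$, is sent to the member of the same family with signs $(\eps+k(pm),\,\eps'+k(pm'))$, read from $p$. For (R2) this holds because the middle edge of the core is a loop at $pa^{-1}$ and $k(pa^{-1}am)=k(pm)$. For (R5) it holds because $k$ is linear, and the other cases are immediate. So the action of $\widehat M$ extends over the tiles of $Y_P$. The lift of $k$ to $X$ which fixes the vertex $1$ has image $(1,k)$ under $\Phi$.

Hence $\Phi$ is surjective. It maps the compact open stabilizer of $1$ bijectively, and so homeomorphically, onto $\widehat M$. Therefore $\Phi$ is open.
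\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply the construction to the marked module of Proposition \ref{prop:double}. Lemma \ref{lem:geometry} and Proposition \ref{prop:aut} give everything except the last assertion. By Lemma \ref{lem:hyperbolic} and Proposition \ref{prop:simple}, $\Aut^+(X)$ lies in the non-trivial normal subgroup $\Lambda$. As $\Lambda$ acts freely, all halfspace fixators are trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:invariants} and Proposition \ref{prop:double}, there is a marked module $M$ such that $M^P$ has countably infinite dimension. Let $X$ be the associated complex. By Proposition \ref{prop:aut}, $g\mapsto k_g|_{M^P}$ is a continuous homomorphism onto $\Hom(M^P,\F)\cong(\Z/2)^{\N}$. Finitely generated subgroups of this group are finite, and so they are not dense.
\end{proof}

\section{Right-angled Coxeter and Artin groups}\label{sec:davis}

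Let $L$ be a finite simplicial graph, $G=\Aut(X_L)$ and $G^+=\Aut^+(X_L)$. The edge $\{x,xs\}$ of $X_L$ has label $s\in V(L)$, and parallel edges have the same label. Left translations and automorphisms of $L$ form a subgroup $W_L\rtimes\Aut(L)\leq G$. Let $h_s$ be the halfspace which contains $s$ but not $1$.

\subsection{Portraits and openness}

The \emph{portrait} of $g\in G$ is the map $\sigma_g\colon W_L\to\Aut(L)$ defined by $g(xs)=g(x)\,\sigma_g(x)(s)$. The following description is well known; compare \cite{HP98,Whi12,BF23} and \cite[Theorem J]{HIM23}.

\begin{lemma}\label{lem:portrait}
A map $\sigma\colon W_L\to\Aut(L)$ is the portrait of an automorphism fixing $1$ if and only if $\sigma(x)$ and $\sigma(xs)$ agree on $\st(s)$ for all $x\in W_L$ and $s\in V(L)$.
\end{lemma}

\begin{proof}
The condition is necessary because automorphisms preserve parallelism. Conversely, define
\[ g(s_1\cdots s_r)=\sigma(1)(s_1)\,\sigma(s_1)(s_2)\cdots\sigma(s_1\cdots s_{r-1})(s_r). \]
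By the condition, the right side is unchanged in $W_L$ if we insert $ss$ or swap two consecutive letters which are adjacent in $L$. So $g$ is well defined. It sends cubes to cubes and induces the isomorphism $\sigma(x)$ on the link of $x$. Hence it is a covering of the simply connected complex $X_L$, and thus an automorphism.
\end{proof}

\begin{proposition}\label{prop:open}
If $g\in G$ fixes $1$, then $\sigma_g(1)^{-1}g$ is a product of at most $|V(L)|$ halfspace fixators.
\end{proposition}

\begin{proof}
Let $\pi_s\colon W_L\to h_s^c$ be the nearest point projection in the $1$-skeleton. The hyperplanes separating $\pi_s(x)$ from $\pi_s(y)$ are those which separate $x$ from $y$ and are dual to an edge inside $h_s^c$. In particular, $\pi_s$ sends an edge to a vertex or to an edge with the same label. By Lemma \ref{lem:portrait}, if $\sigma$ is a portrait, then so is $\sigma\circ\pi_s$.

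Write $V(L)=\{s_1,\dots,s_r\}$ and $g_0=g$. Let $g_i$ be the automorphism fixing $1$ whose portrait is $\sigma_{g_{i-1}}\circ\pi_{s_i}$. The portraits of $g_i$ and $g_{i-1}$ agree on $h_{s_i}^c$, which is connected and contains $1$. So $g_i$ and $g_{i-1}$ agree there, that is, $g_i^{-1}g_{i-1}\in F(h_{s_i})$.

The portrait of $g_r$ is $\sigma_g\circ\pi_{s_1}\circ\dots\circ\pi_{s_r}$. A hyperplane separating $\pi_s(x)$ from $1$ also separates $x$ from $1$, and it differs from $\hat h_s$. So none of the hyperplanes $\hat h_{s_i}$ separates $\pi_{s_1}\circ\dots\circ\pi_{s_r}(x)$ from $1$. These are all the hyperplanes adjacent to $1$, so this vertex is $1$. Thus $g_r$ has constant portrait and equals $\sigma_g(1)\in\Aut(L)$. Finally,
\[ g_r^{-1}g=(g_r^{-1}g_{r-1})\cdots(g_1^{-1}g_0).\qedhere \]
\end{proof}

As $W_L$ is transitive on vertices, this proves Theorem \ref{thm:D}(1). It also gives
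\begin{equation}\label{eq:product}
G=(W_L\rtimes\Aut(L))\,G^+.
\end{equation}

\subsection{The quotient}

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Let $q\colon W_L\to W_{\overline L}$ send each generator to its orbit. The group $\Aut(L)/N_L$ acts on $\overline L$, and hence on $W_{\overline L}$. For $g\in G$, the element $\sigma_g(x)^{-1}\sigma_g(xs)$ fixes $\st(s)$ pointwise. So the coset $\bar\sigma_g=\sigma_g(x)N_L$ does not depend on $x$. By induction on word length,
\begin{equation}\label{eq:affine}
q(g(x))=q(g(1))\,\bar\sigma_g(q(x)).
\end{equation}
Together with $\sigma_{gg'}(x)=\sigma_g(g'x)\sigma_{g'}(x)$, this shows that
\[ \varphi\colon G\to W_{\overline L}\rtimes(\Aut(L)/N_L),\qquad\varphi(g)=\big(q(g(1)),\bar\sigma_g\big), \]
is a homomorphism. A halfspace fixator $g$ fixes the carrier of a hyperplane. If $\{x,xs\}$ is dual to this hyperplane, then $g(x)=x$ and $\sigma_g(x)$ fixes $\st(s)$ pointwise. So $\bar\sigma_g=1$, and then $q(g(1))=1$ by \eqref{eq:affine}. Thus $G^+\leq\ker\varphi$.

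Killing $N_L$ in $W_L\rtimes\Aut(L)$ identifies the generators of $W_L$ in each $N_L$-orbit. So the restriction of $\varphi$ to $W_L\rtimes\Aut(L)$ is surjective, and its kernel is the normal closure of $N_L$. If $\tau\in\Aut(L)$ fixes $\st(s)$ pointwise, then it fixes the subgroup $\langle\st(s)\rangle$, which is the vertex set of the carrier of $\hat h_s$. So $\tau\in G^+$ by Remark \ref{rem:gluing}. Hence this normal closure lies in $G^+$, and \eqref{eq:product} gives $\ker\varphi=G^+$.

The quotient is discrete because $G^+$ is open. It is finite exactly when $W_{\overline L}$ is, that is, when $\overline L$ is complete.
\end{proof}

\subsection{Simplicity}

If $s,t\in V(L)$ are adjacent, then $sh_t=h_t$. If they are distinct and not adjacent, then $h_s\cap h_t=\emptyset$ and $sh_t\subset h_s$.

\begin{lemma}\label{lem:sector}
Suppose that $L$ is not a join and has at least three vertices. Then $X_L$ has three pairwise disjoint halfspaces, and every non-empty intersection of two halfspaces contains a halfspace.
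\end{lemma}

\begin{proof}
The complement graph of $L$ is connected. We first show that for $s\neq t$ some halfspace is disjoint from both $h_s$ and $h_t$.

Suppose that $s$ and $t$ are not adjacent. A third vertex $r$ is not adjacent to one of them, say $t$. Then $rh_t\subset h_r$ is disjoint from $h_t$. If $r$ is not adjacent to $s$, then $h_r$ is also disjoint from $h_s$. Otherwise $rh_t\cap h_s=r(h_t\cap h_s)=\emptyset$. So $h_s,h_t,rh_t$ are pairwise disjoint.

Suppose that $s$ and $t$ are adjacent. Take a shortest path $s=s_0,s_1,\dots,s_d=t$ in the complement graph, so that $d\geq2$, and put $w=s_1\cdots s_{d-2}$. Then $wh_{s_{d-1}}\subset h_{s_1}$ is disjoint from $h_s$. By minimality, $t$ is adjacent in $L$ to $s_1,\dots,s_{d-2}$. So $wh_{s_{d-1}}$ is also disjoint from $wh_t=h_t$.

Now let $h\cap h'\neq\emptyset$. We may assume that $h$ and $h'$ are not nested. If their hyperplanes cross, translate by $W_L$ so that $1\in h\cap h'$ is a corner of a square in which they cross. Then $h\cap h'=h_s^c\cap h_t^c$ for some $s\neq t$.

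Otherwise $h^c$ and $h'^c$ are disjoint and $\hat h\neq\hat h'$. A shortest edge path from $h^c$ to $h'^c$ has length at least two, and every hyperplane that it crosses separates these two sets. Translate its second vertex to $1$, and let $s,t$ be the labels of its first two edges. Then $h^c\subset h_s$ and $h'^c\subset h_t$, so $h\cap h'\supset h_s^c\cap h_t^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(3)]
Since $N_L\neq1$, the graph $L$ has at least three vertices, and $G^+\geq N_L$ is non-trivial. We check the hypotheses of Proposition \ref{prop:simple}. As $L$ is not a join, $X_L$ is irreducible. Every halfspace is flipped by a reflection in $W_L$, and Lemma \ref{lem:sector} gives three disjoint halfspaces. If $g\neq1$, choose a vertex $x$ and a halfspace $h$ with $x\in h$ and $gx\notin h$. By Lemma \ref{lem:sector} there is a halfspace $k\subset h\cap g^{-1}h^c$, and $g$ flips $k$.
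\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
The graph $L$ has two vertices $v^+,v^-$ for each vertex $v$ of $\Theta$. The vertices over $u$ are adjacent to those over $v$ exactly when $u$ and $v$ are adjacent. As observed by Davis and Januszkiewicz \cite{DJ00}, $X\cong X_L$. Indeed, label the edge from $x$ to $xv$ by $v^+$ or $v^-$ according to the parity of the exponent sum of $v$ in $x$. Parallel edges get the same label, and the labels identify the $1$-skeleton of each link with $L$. So reading labels along paths defines a covering $X\to X_L$, which is an isomorphism.

Suppose that $\Theta$ has at least two vertices and is not a join. Then $L$ is not a join. If $u\neq v$ are not adjacent in $\Theta$, then the transposition of $v^+$ and $v^-$ fixes $\st(u^+)$, so $N_L\neq1$. All assertions now follow from Theorem \ref{thm:D}.
\end{proof}

\section{An example where $\Aut^+(X)$ is not closed}\label{sec:nonclosed}

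We glue copies of a complex from Section \ref{sec:rips} along trees which detect a functional on a subspace of codimension one.

\subsection{The complex}

Let $\Omega=\{1,2,3\}\times\N$. Houghton's group $H_3$ consists of the permutations of $\Omega$ which, outside a finite set, act as a translation on each of the three rays. It is finitely presented \cite[Section 5]{Bro87}. It contains all finitary permutations, so it is $2$-transitive. Its point stabilizers are isomorphic to $H_3$, as one sees by renumbering a ray.

Fix distinct $\omega_0,\omega_1\in\Omega$. Choose a finite symmetric generating set $S_H$ of $H_3$ which contains generators of the stabilizers of $\omega_0$ and of $\omega_1$, and an element sending $\omega_0$ to $\omega_1$. Let $M'$ be the $\F P'$-module used in the proof of Theorem \ref{thm:A}, with marking $(S',B')$. Put
\begin{gather*}
P=H_3\times P',\qquad M=\F[\Omega]\oplus M',\\
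S=S_H\cup S',\qquad B=\{\omega_0,\omega_1\}\cup B'.
\end{gather*}
Then $(S,B)$ is a marking of $M$. Indeed, in the module presented as in (M1), the vectors $[\omega_0],[\omega_1]$ are fixed by $P'$ and generate a quotient of $\F[\Omega]$. The vectors $[m]$ with $m\in B'$ are fixed by $H_3$ and generate a quotient of $M'$. This gives (M1). Condition (M2) follows from $2$-transitivity and from (M2) for $M'$.

Let $Y,X,\Gamma,\rho,\Phi$ and $Y_P$ be as in Section \ref{sec:rips} for this marking.

\begin{construction}
Let $C\subset Y$ be the subrose formed by the letters in $S(\omega_0)$ and the letters $t(m,1,\eps)$ with $m\in B\setminus\{\omega_0\}$ and $\eps\in\F$. Put
\[ Y^*=(Y\times\{0,1\})\cup(C\times[0,1]), \]
and let $X^*$ be its universal covering. The components of the preimages of $Y\times\{0,1\}$ and of $C\times[0,1]$ are called \emph{sheets} and \emph{strips}, respectively. The edges that cross a strip are called \emph{vertical}.
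\end{construction}

Since $C$ is locally convex by Lemma \ref{lem:geometry}, $X^*$ is $\CAT$. The projection $Y^*\to Y$ lifts to a map $\pi\colon X^*\to X$, which is an isomorphism on each sheet. For $x\in\Gamma$, let $C_x\subset X$ be the component of the preimage of $C$ that contains $x$. It is a tree. The strips are pairwise disjoint and have the form $C_x\times[0,1]$. Each strip is the carrier of a hyperplane.

A vertical edge lies in at least four squares. So $X^*$ has no free faces and is geodesically complete. As before, a flat plane cannot meet an open tile. It would therefore lie in a single strip, which is impossible. Hence $X^*$ is hyperbolic, and it is specially cocompact by Agol's theorem. As $\pi_1(Y^*)$ contains $\Gamma$, Lemma \ref{lem:hyperbolic} applies to $X^*$.

\subsection{Proof of Theorem \ref{thm:F}}

Let $K\leq\widehat M$ consist of the functionals which vanish on $M'$ and on all but finitely many points of $\Omega$. This subgroup is $P$-invariant, and it is not closed. We show that $X^*$ has the required properties.

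\begin{proof}[Proof of Theorem \ref{thm:F}]
\emph{Step 1: Comparing sheets.} Remove from $X^*$ all closed edges that lie in at least three squares. The remaining components are the open tiles and the open squares of the strips. So each $g\in\Aut(X^*)$ permutes the tiles, the sheets, the strips and the vertical edges. For a sheet $Z$ put
\[ g_Z=\pi|_{gZ}\circ g\circ(\pi|_Z)^{-1}\in\Aut(X),\qquad\Phi(g_Z)=(p_{g,Z},k_{g,Z}). \]
Note that $(gg')_Z=g_{g'Z}\,g'_Z$.

By Proposition \ref{prop:aut}, the restriction of $g_Z$ to a tree $C_x$ determines $p_{g,Z}$. It also determines the values of $k_{g,Z}$ on the set $\rho(x)\langle S(\omega_0)\rangle(B\setminus\{\omega_0\})$. This set spans
\begin{equation}\label{eq:seen}
\F[\Omega\setminus\{\rho(x)\omega_0\}]\oplus M'.
\end{equation}
If sheets $Z$ and $Z'$ are joined by a strip over $C_x$, then $g_Z$ and $g_{Z'}$ agree on $C_x$, because $g$ preserves vertical edges. Any two sheets are connected by a finite chain of strips. Therefore $p_{g,Z}$ and the coset $k_{g,Z}+K$ do not depend on $Z$, and we obtain a homomorphism of abstract groups
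\[ \Psi\colon\Aut(X^*)\to P\ltimes(\widehat M/K),\qquad\Psi(g)=(p_{g,Z},\,k_{g,Z}+K). \]

\smallskip
\emph{Step 2: $\Aut^+(X^*)\leq\ker\Psi$.} By Lemma \ref{lem:hyperbolic}, every halfspace contains a strip. So a halfspace fixator $g$ fixes some strip pointwise. If this strip lies over $C_x$ and meets the sheet $Z$, then $g_Z$ fixes $C_x$ pointwise. Hence $p_{g,Z}=1$, and $k_{g,Z}$ vanishes on \eqref{eq:seen}. Thus $\Psi(g)=1$.

\smallskip
\emph{Step 3: A compact group of automorphisms.} The action of $\widehat M$ on $Y_P$ from the proof of Proposition \ref{prop:aut} preserves the preimage $C_P$ of $C$. So $\widehat M$ acts on the covering $(Y_P\times\{0,1\})\cup(C_P\times[0,1])$ of $Y^*$. Fix a vertex $o\in X^*$ with $\pi(o)=1$, and let $g_k\in\Aut(X^*)$ be the lift of $k\in\widehat M$ that fixes $o$. Then $k\mapsto g_k$ is a continuous homomorphism, and $\Psi(g_k)=(1,k+K)$. We claim that
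\begin{equation}\label{eq:K}
g_k\in\Aut^+(X^*)\iff k\in K.
\end{equation}
The forward implication follows from Step 2. For the converse we may assume that $k$ vanishes on $M'$ and on $\Omega\setminus\{\omega\}$ for some $\omega$, since such functionals generate $K$. Choose a word $w$ in $S$ with $\rho(w)\omega_0=\omega$. Then $g_k$ fixes the path from $o$ labelled $w$. The strip through its endpoint lies over $C_w$, and $k$ vanishes on \eqref{eq:seen} for $x=w$. So $g_k$ changes no label in this strip, and fixes it pointwise. By Remark \ref{rem:gluing}, $g_k\in\Aut^+(X^*)$.

\smallskip
\emph{Step 4: Conclusion.} Since $K$ is not closed, \eqref{eq:K} shows that $\Aut^+(X^*)$ is not closed. Locally compact subgroups of Hausdorff groups are closed, so $\Aut^+(X^*)$ is not locally compact. It is non-trivial, and hence simple by Lemma \ref{lem:hyperbolic} and Proposition \ref{prop:simple}.

Finally, fix a sheet $Z$. By Step 1, restricting $k_{g,Z}$ to the infinite-dimensional space $(M')^{P'}$ defines a continuous homomorphism $\Aut(X^*)\to(\Z/2)^{\N}$. It is surjective by Step 3.
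\end{proof}

\end{document}
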